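\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dm}{\,\d\mm}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\rcd}{{\rm RCD}(K,\infty)}
\newcommand{\loc}{{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lip}{lip}
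\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hess}{Hess}

\title{Rigidity and stability of the 1-Bakry-\'Emery inequality on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}: We characterize equality in the 1-Bakry-\'Emery inequality on $\rcd$ spaces for every real $K$, without assuming finite dimension, finite mass or local compactness. If a non-constant function attains equality at one point and one time, then the space splits off a line with weight $e^{-Kr^2/2+ar}$, and the function is a monotone function of $r$. This proves a conjecture of Han \cite{Han}. The same splitting characterizes equality in the $W_p$-contraction of the heat flow for $1\le p<\infty$, which extends a theorem of Z.~Li \cite{ZLi}.

For $K>0$ we prove a dimension-free stability estimate and find the exact range of its H\"older exponents. We also bound the spectral gap by the Gaussian isoperimetric deficit, with the optimal rate.
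}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
The heat flow $(P_t)$ of an $\rcd$ metric measure space $\ms$ satisfies the 1-Bakry-\'Emery inequality
\begin{equation}\label{BE}
|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|,
\end{equation}
by a theorem of Savar\'e \cite{Sav}. In this paper we determine all cases of equality in \eqref{BE}, for all $K\in\R$, and we make the answer quantitative for $K>0$. The class of $\rcd$ spaces \cite{AGS2,AGMR} contains complete weighted Riemannian manifolds with Bakry-\'Emery Ricci curvature at least $K$, their limits, and spaces which are not locally compact.

Here is the idea behind the results. Let $\gamma$ be the standard Gaussian measure on $\R$, with density $\phi$ and distribution function $\Phi$. Let $I=\phi\circ\Phi^{-1}$ be its isoperimetric profile, so that $II''=-1$ and $I(0)=I(1)=0$. Put
\[
\sigma_t^2:=\frac{e^{2Kt}-1}{K}\quad(\sigma_t^2:=2t\text{ if }K=0),\qquad \tau_t:=e^{-Kt}\sigma_t .
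\]
Two inequalities of Bakry and Ledoux \cite{BL}, applied to the level sets of $f$, insert a term between the two sides of \eqref{BE}:
\[
|\nabla P_tf|\ \le\ \frac1{\sigma_t}\int_\R I\big(P_t\chi_{\{f>\ell\}}\big)\,\d\ell\ \le\ e^{-Kt}P_t|\nabla f|.
\]
Equality in \eqref{BE} therefore forces the 1-Lipschitz functions $\sigma_t\Phi^{-1}(P_t\chi_{\{f>\ell\}})$ to have gradient of length one, and each of them turns out to be a splitting coordinate. No spectral gap is used, so the sign of $K$ plays no role.

\subsection{Bakry-\'Emery's gradient estimate}
Ambrosio, Bru\`e and Semola \cite{ABS} showed that equality in \eqref{BE} splits an ${\rm RCD}(0,N)$ space with $N<\infty$. Han \cite{Han} proved the analogous theorem for $\rcd$ spaces with $K>0$, and ruled out equality on probability spaces with $K\le0$. He left open the case of infinite mass, and conjectured a splitting theorem for $K<0$ \cite[Remark 1.2]{Han}. The later work of Z.~Li is discussed in \S\ref{intro:W}.

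Write $\V=W^{1,2}\ms$. Let $\V_\loc$ be the set of functions whose product with every boundedly supported Lipschitz function lies in $\V$, and let $\lip f$ be the local Lipschitz constant of $f$. We define $P_tf(x)$ at every point by integration against the heat kernel.

\begin{definition}
A function $f\in\V_\loc$ is \emph{$t$-admissible} if $P_t(f^2+|\nabla f|^2)(x_0)<\infty$ for some $x_0\in X$.
\end{definition}

All functions in $\V$ and all Lipschitz functions are $t$-admissible for every $t>0$. For $t$-admissible $f$, the inequality $\lip P_tf\le e^{-Kt}P_t|\nabla f|$ holds everywhere (Lemma \ref{lem:basic}). The model spaces are the weighted lines
\[
\R_{K,a}:=\big(\R,\ |\cdot|,\ e^{-Kr^2/2+ar}\,\d r\big),\qquad a\in\R .
\]
Products carry the $\ell^2$-product distance and the product measure, and a point counts as an $\rcd$ space.

\begin{theorem}[Propositions \ref{prop:split} and \ref{prop:level}, \S\ref{sec:proof}]\label{thm:main}
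Let $\ms$ be an $\rcd$ space with $K\in\R$. Let $t>0$ and let $f$ be a non-constant $t$-admissible function. The following are equivalent.
\begin{enumerate}
\item (Equality at one point) $\lip P_tf(x)=e^{-Kt}P_t|\nabla f|(x)$ for some $x\in X$.
\item (Equality everywhere) $\lip P_sf=e^{-Ks}P_s|\nabla f|$ on $X$, and $|\nabla P_sf|=\lip P_sf$ a.e., for every $s>0$ such that $f$ is $s$-admissible.
\item (Splitting) There are $a\in\R$, an $\rcd$ space $(Y,\d_Y,\mm_Y)$ and an isomorphism
\[
\ms\cong\R_{K,a}\times(Y,\d_Y,\mm_Y)
\]
under which $f(r,y)=\theta(r)$ a.e., with $\theta$ non-decreasing.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (1) holds as soon as \eqref{BE} is an equality on a set of positive measure. If $K\ne0$, a translation gives $a=0$. If $K=0$, the parameter $a$ cannot be removed. If $K<0$, no non-constant extremal function is square integrable, so a class larger than $\V$ is needed to see the rigidity. By H\"older's inequality, $\lip P_tf(x)=e^{-Kt}(P_t|\nabla f|^q(x))^{1/q}$ holds for some $q>1$ exactly when (3) holds with $\theta$ affine.
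\end{remark}

\subsection{Wasserstein contraction}\label{intro:W}
Let $\mu_{t,x}$ be the heat kernel measure at time $t$ started from $x$. The dual form of the gradient estimates is
\begin{equation}\label{Wp}
W_p(\mu_{t,x},\mu_{t,y})\le e^{-Kt}\d(x,y),\qquad 1\le p\le\infty .
\end{equation}
Z.~Li \cite{ZLi} proved that equality for $p=2$ and some $x\neq y$ implies splitting in three cases: $\rcd$ spaces with $K>0$, ${\rm RCD}(0,N)$ spaces with $N<\infty$, and smooth weighted manifolds with ultracontractive heat flow. We remove these restrictions.

\begin{theorem}[\S\ref{sec:W}]\label{thm:W}
Let $\ms$ be an $\rcd$ space with $K\in\R$, and let $1\le p<\infty$, $t>0$, $x\ne y$. Equality holds in \eqref{Wp} if and only if $X\cong\R_{K,a}\times Y$ for some $a\in\R$ and some $\rcd$ space $Y$, with $x$ and $y$ on the same line $\R\times\{y_0\}$.
\end{theorem}

Li also conjectured that in finite dimension equality can occur only for $K=0$, and proved it when $K\ge0$ or the space is ${\rm RCD}(K,N)$. The next statement confirms this for every space that is ${\rm RCD}(K',N)$ for some $K'\in\R$ and $N<\infty$, since such spaces are uniformly locally doubling.

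\begin{corollary}\label{cor:doubling}
If $K\ne0$ and $\sup_x\mm(B_3(x))/\mm(B_1(x))<\infty$, then the equalities in Theorems \ref{thm:main} and \ref{thm:W} are never attained.
\end{corollary}

\begin{remark}
Theorem \ref{thm:W} fails for $p=\infty$. On the half-line $[0,\infty)$, with $K=0$, we have $\ln\mu_{t,x}([R,\infty))=-(R-x)^2/(4t)+O(\ln R)$ as $R\to\infty$. Comparing tails gives $W_\infty(\mu_{t,x},\mu_{t,y})=|x-y|$, although the space contains no line.
\end{remark}

\subsection{Stability and the Gaussian isoperimetric inequality}
Now let $K>0$, and normalize so that $K=1$ and $\mm(X)=1$. The spectral gap $\lambda_1$ is then at least $1$, with equality only if $X$ splits \cite{GKKO}. For $u\in{\rm D}(\Delta)$ put
\[
\G(u):=\int(\Delta u)^2\dm-\int|\nabla u|^2\dm .
\]
This is the deficit in the integrated $\Gamma_2$-inequality, and it measures how far $u$ is from being affine. Indeed, $\int\|\Hess u\|_{\rm HS}^2\dm\le\G(u)$ by \cite[Corollary 3.3.9]{G}, and $\int(\Delta u+u)^2\dm\le\G(u)$ if $u$ has mean zero, by the Poincar\'e inequality.

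\begin{theorem}[\S\ref{sec:stab}, Proposition \ref{prop:example}]\label{thm:stab}
Let $t,\eta>0$ and $0<\alpha<1-e^{-2t}$. There are $C,\delta_0>0$, depending only on $t,\eta,\alpha$, with the following property. Let $\ms$ be an ${\rm RCD}(1,\infty)$ probability space, and let $f\in\V$ satisfy $0\le f\le1$, $\int|\nabla f|\dm\ge\eta$ and
\[
\delta:=\int\big(P_t|\nabla f|-e^t|\nabla P_tf|\big)\dm\le\delta_0 .
\]
Then $\lambda_1\le1+C\delta^\alpha$. Moreover, there are a 1-Lipschitz $u\in{\rm D}(\Delta)$ with mean zero and a non-decreasing function $\theta$ such that
\[
\G(u)+\int(1-|\nabla u|^2)\dm+\|f-\theta(u)\|_{L^1}^2\le C\delta^\alpha .
\]
The range of $\alpha$ is exact: for every $t$ there is $\eta$ for which the bound on $\lambda_1$ fails with $\alpha=1-e^{-2t}$.
\end{theorem}

The method also applies to the Gaussian isoperimetric inequality $\Per(E)\ge I(\mm(E))$ of \cite{BL,AM}. Here $\Per(E)$ is the infimum of $\liminf_n\int\lip g_n\dm$ over Lipschitz functions $g_n:X\to[0,1]$ converging to $\chi_E$ in $L^1$.

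\begin{theorem}[\S\ref{sec:iso}, Proposition \ref{prop:example}]\label{thm:iso}
For each $v\in(0,1)$ there are $C,\delta_0>0$ with the following property. Let $E$ be a Borel set in an ${\rm RCD}(1,\infty)$ probability space, with $\mm(E)=v$ and $\Per(E)\le I(v)+\delta$, where $0<\delta\le\delta_0$. Then
\[
\lambda_1\le1+C\delta\ln(1/\delta),
\]
and this rate is optimal. Moreover, there are $c\in\R$ and a 1-Lipschitz $u\in{\rm D}(\Delta)$ with mean zero and $\int|\nabla u|^2\dm\ge\frac12$ such that
\[
\G(u)+\mm\big(E\,\triangle\,\{u>c\}\big)^2\le C\delta\ln(1/\delta).
\]
\end{theorem}

\begin{remark}
On weighted manifolds, Mai and Ohta \cite{MO} obtained the rate $\delta^{(1-\epsilon)/(3-\epsilon)}$ for the spectral gap. For $v\ne\frac12$ they obtained the rate $\delta^{(1-\epsilon)/(9-3\epsilon)}$ for the symmetric difference. Their comparison function is the guiding function of a needle decomposition, and differs from ours. In Gauss space, the rate $\sqrt{\delta\ln(1/\delta)}$ for the symmetric difference follows from Eldan's work \cite{El}, and Barchiesi, Brancolini and Julin \cite{BBJ} removed the logarithm. Our optimality claims concern $\lambda_1$. We do not claim that the two $L^1$-estimates are optimal on their own, and we prove no stability result for $K\le0$.
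\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects inequalities for the heat kernel and proves a splitting theorem valid for every $K$. The splitting theorems of \cite{Gsplit,GKKO,ABS,Han} are based on the flow of a vector field. We obtain the translations instead from equality in Talagrand's inequality, and Pythagoras' formula from the relative entropy of two heat kernels.

Section \ref{sec:rigid} contains the proofs of Theorems \ref{thm:main} and \ref{thm:W}, and Section \ref{sec:quant} those of Theorems \ref{thm:stab} and \ref{thm:iso}. Both sections use the function $\Phi^{-1}(P_t\chi_E)$. It goes back to \cite{BL}, and was applied to equality and near equality in Bobkov's inequality by Carlen and Kerce \cite{CK}, Mossel and Neeman \cite{MN}, Bouyrie \cite{Bou} and Han \cite{Han}.

\section{Synthetic curvature bounds and the heat kernel}\label{sec:prelim}

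\subsection{Calculus on metric measure spaces}
Throughout, $(X,\d)$ is complete and separable, and $\mm$ has full support and is finite on bounded sets. The space is $\rcd$: the entropy is $K$-convex along some $W_2$-geodesic between any two measures in its domain, and the energy $\E(f)=\int|\nabla f|^2\dm$ is a quadratic form. We use the locality, chain and Leibniz rules for $\nabla$, the pointwise scalar product, and the bound $|\nabla f|\le\lip f$; see \cite{AGS2,G}. We write $H(\cdot|\cdot)$ for relative entropy. Note that
\begin{equation}\label{tau}
\tau_t'=e^{-Kt}/\sigma_t=\tau_t/\sigma_t^2,\qquad 1-K\tau_t^2=e^{-2Kt}.
\end{equation}
We rely on the following known facts.

\begin{itemize}
\item[(F1)] (\cite{AGS2,AGS3}) $X$ is a length space. Let $f\in\V_\loc$ satisfy $|\nabla f|\le\zeta$ a.e., where $\zeta$ is continuous and bounded on bounded sets. Then $f$ has a locally Lipschitz representative with $\lip f\le\zeta$ everywhere.
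\item[(F2)] (\cite{AGS2,AGMR}) There are probability measures $\mu_{t,x}\ll\mm$ such that $P_tf(x)=\int f\,\d\mu_{t,x}$. The semigroup law holds at every point, and $\mm(\d x)\mu_{t,x}(\d y)$ is symmetric. The curve $t\mapsto\mu_{t,x}$ is $W_2$-continuous on $[0,\infty)$, with $\mu_{0,x}=\delta_x$.
\item[(F3)] (\cite{Sav}) Inequality \eqref{BE} holds a.e.\ for $f\in\V$, and \eqref{Wp} holds.
\item[(F4)] (Harnack and log-Harnack inequalities, \cite{HLi,AGS3}) For Borel $g\ge0$ and all $x,y$,
\[
(P_tg(x))^2\le e^{\d^2(x,y)/\sigma_t^2}P_t(g^2)(y),\qquad H(\mu_{t,x}|\mu_{t,y})\le\frac{\d^2(x,y)}{2\sigma_t^2}.
\]
\item[(F5)] (Otto-Villani theorem \cite{GL}; Herbst's argument \cite{Led}) Let $\mu$ be a probability measure on $X$. Assume $H(g\mu|\mu)\le\frac c2\int(\lip g)^2/g\,\d\mu$ for all bounded Lipschitz probability densities $g$ with $\inf g>0$. Then $W_2^2(\nu,\mu)\le2cH(\nu|\mu)$ for all $\nu$, and $\mu(|h-\int h\,\d\mu|>r)\le2e^{-r^2/(2c)}$ for all 1-Lipschitz $h$.
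\item[(F6)] (\cite{AGS2,AGS3}) On a product of two $\rcd$ spaces, $|\nabla f|^2$ is the sum of the squared partial gradients, and the heat kernel is the product of the heat kernels.
\end{itemize}

We write $g_t=P_tg$. Given $x_0\in X$, we use the cut-off functions $\psi_n=(1-\d(\cdot,B_n(x_0)))_+$.

\begin{lemma}\label{lem:basic}
Let $t>0$ and $x_0\in X$.
\begin{enumerate}
\item The measures $\mu_{t,x_0}$ and $\mm$ have the same null sets.
\item If $h\in L^2(\mu_{t,x_0})$, then $P_th$ is continuous and bounded on bounded sets, and
\begin{equation}\label{revP}
\sigma_t^2\,\lip P_th(x_0)^2\le\Var_{\mu_{t,x_0}}(h).
\end{equation}
If $h^n\to h$ in $L^2(\mu_{t,x_0})$, then $P_th^n\to P_th$ uniformly on bounded sets.
\item If $h$ is bounded, then $P_th$ is Lipschitz. If $h^n\to h$ pointwise and boundedly, then $\nabla P_th^n\to\nabla P_th$ a.e.
\item If $f$ is $t$-admissible, then $P_tf$ is Lipschitz on bounded sets and $\lip P_tf\le e^{-Kt}P_t|\nabla f|$ everywhere. For $0<s<t$, $f$ is $s$-admissible and $P_sf$ is $(t-s)$-admissible.
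\end{enumerate}
\end{lemma}

\begin{proof}
By (F4) the measures $\mu_{t,x}$, $x\in X$, are mutually equivalent. Since $\mm=\int\mu_{t,x}\,\mm(\d x)$, we get (1).

By (F4) again, the density of $\mu_{t,x}$ with respect to $\mu_{t,x_0}$ has squared $L^2(\mu_{t,x_0})$-norm at most $e^{\d^2(x,x_0)/\sigma_t^2}$. This gives the boundedness and convergence statements in (2), and also
\[
|P_th(x)-P_th(x_0)|^2\le\big(e^{\d^2(x,x_0)/\sigma_t^2}-1\big)\Var_{\mu_{t,x_0}}(h).
\]
Hence \eqref{revP} holds. For bounded $h$ we may use these bounds at every point, which proves (3). Continuity in (2) follows by truncation.

For (4), take $x_0$ as in the definition of admissibility and let $f^n=\psi_n\cdot((f\wedge n)\vee(-n))\in\V$. Since $|\nabla f^n|\le|\nabla f|+|f|$, locality gives $f^n\to f$ and $|\nabla f^n|\to|\nabla f|$ in $L^2(\mu_{t,x_0})$. By (F3), (F1) and (2), $e^{-Kt}P_t|\nabla f^n|$ is an upper gradient of $P_tf^n$. By (2) this passes to the limit. A continuous upper gradient in a length space bounds the local Lipschitz constant, so the first assertion follows. The second follows from $P_t=P_{t-s}P_s$, the first assertion at time $s$, and Jensen's inequality.
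\end{proof}

\begin{lemma}\label{lem:duhamel}
Let $g$ be Lipschitz with values in a compact interval $J$, and let $\theta\in C^2(J)$. Then, at every point,
\[
P_t\theta(g)-\theta(g_t)=\int_0^tP_{t-s}\big(\theta''(g_s)|\nabla g_s|^2\big)\,\d s .
\]
\end{lemma}

\begin{proof}
Extend $\theta$ to $C^2(\R)$ and subtract a constant so that $\theta(0)=0$. If $g$ has bounded support and $\varphi\in L^1\cap L^\infty$, integration by parts gives
\[
\frac{\d}{\d s}\int\theta(g_s)P_{t-s}\varphi\dm=-\int\theta''(g_s)|\nabla g_s|^2P_{t-s}\varphi\dm .
\]
So the identity holds a.e. Both sides are continuous by Lemma \ref{lem:basic}, so it holds everywhere. For general $g$, apply this to $\psi_ng$. The gradients $\nabla P_s(\psi_ng)$ are bounded uniformly in $n$ and $s\le t$, and converge a.e.\ by Lemma \ref{lem:basic}(3). Dominated convergence ends the proof.
\end{proof}

\subsection{Functional inequalities for the heat kernel}
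The following inequalities are classical for smooth diffusions \cite{BL,BGL}; see \cite{AM,Tam} for versions on RCD spaces. We repeat the semigroup proofs because we need pointwise statements on spaces of infinite mass.

\begin{proposition}\label{prop:BL}
Let $t>0$.
\begin{enumerate}
\item For every $x$, the measure $\mu_{t,x}$ satisfies (F5) with $c=\tau_t^2$, and $\Var_{\mu_{t,x}}(h)\le\tau_t^2P_t|\nabla h|^2(x)$ for all Lipschitz $h$.
\item For Borel $g:X\to[0,1]$, we have $\sigma_t\lip g_t\le I(g_t)$.
\item For $t$-admissible $g:X\to[0,1]$, we have $I(g_t)\le P_tI(g)+\tau_tP_t|\nabla g|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g$ be bounded and Lipschitz. Take $\theta(r)=r^2$, or $\theta(r)=r\ln r$ if $\inf g>0$. Lemma \ref{lem:basic}(4) and the Cauchy-Schwarz inequality give $\theta''(g_s)|\nabla g_s|^2\le e^{-2Ks}P_s(\theta''(g)|\nabla g|^2)$. By Lemma \ref{lem:duhamel},
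\[
P_t\theta(g)-\theta(g_t)\le\tfrac12\tau_t^2P_t\big(\theta''(g)|\nabla g|^2\big).
\]
Unbounded $h$ are reached by truncation.

(2) First let $g$ be Lipschitz with values in $[\epsilon,1-\epsilon]$, and put $\Psi(s)=P_{t-s}I(g_s)(x)$. By Lemma \ref{lem:duhamel}, $\Psi$ is Lipschitz and $\Psi'(s)=P_{t-s}(|\nabla g_s|^2/I(g_s))(x)$ for a.e.\ $s$. Hence
\[
\Psi(s)\Psi'(s)\ge\big(P_{t-s}|\nabla g_s|(x)\big)^2\ge e^{2K(t-s)}\lip g_t(x)^2 .
\]
Integration gives $I(g_t)^2\ge\sigma_t^2(\lip g_t)^2$, so $\sigma_t\Phi^{-1}(g_t)$ is 1-Lipschitz. For Borel $g$ we may assume $0<g_t<1$ everywhere, since otherwise $g$ is a.e.\ constant by Lemma \ref{lem:basic}(1). Apply the Lipschitz bound to $\epsilon+(1-2\epsilon)g_s$ at time $t-s$, and let $s,\epsilon\to0$.

(3) For Lipschitz $g$ with values in $[\epsilon,1-\epsilon]$, Lemma \ref{lem:duhamel}, (2) and \eqref{tau} give
\[
I(g_t)-P_tI(g)\le\int_0^t\sigma_s^{-1}P_{t-s}|\nabla g_s|\,\d s\le\int_0^t\sigma_s^{-1}e^{-Ks}\,\d s\cdot P_t|\nabla g|=\tau_tP_t|\nabla g| .
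\]
Letting $\epsilon\to0$ covers all Lipschitz $g:X\to[0,1]$. For $g\in\V$, apply this to $g_s$, which tends to $g$ in $\V$. The inequality follows a.e., and everywhere by continuity. For admissible $g$, apply it to $\psi_ng$ and use Lemma \ref{lem:basic}(2).
\end{proof}

\subsection{Equality in the 2-Bakry-\'Emery inequality}
The next proposition treats extremal functions whose gradient has constant length. For $K>0$ it amounts to the theorem of Gigli, Ketterer, Kuwada and Ohta \cite{GKKO}. Part 1 uses the familiar link between Poincar\'e extremals and Stein's identity; compare \cite{BF}.

\begin{proposition}\label{prop:split}
Let $K\in\R$ and $T>0$. Let $u$ be a 1-Lipschitz function with $|\nabla P_tu|=e^{-Kt}$ a.e.\ for every $t\in[0,T]$. Then $P_tu-e^{-Kt}u$ is constant for every $t>0$. Moreover, $X\cong\R_{K,a}\times Y$ for some $a\in\R$ and some $\rcd$ space $Y$, and $u$ is the first coordinate.
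\end{proposition}

\begin{proof}
{\bf Part 1}: \emph{$u$ is Gaussian under the heat kernel.}
Let $t\in(0,T]$. By \eqref{revP}, $\Var_{\mu_{t,x}}(u)\ge\sigma_t^2e^{-2Kt}=\tau_t^2$ for a.e.\ $x$. By continuity this holds for all $x$. So the quadratic form $h\mapsto\tau_t^2P_t|\nabla h|^2(x)-\Var_{\mu_{t,x}}(h)$, which is non-negative on Lipschitz functions, vanishes at $u$. Its first variation gives
\begin{equation}\label{stein}
P_t(uh)-P_tu\,P_th=\tau_t^2P_t\la\nabla u,\nabla h\ra\qquad\text{on }X
\end{equation}
for all Lipschitz $h$. Take $h=e^{i\xi u}$ and use $|\nabla u|=1$. This gives a differential equation for $\xi\mapsto P_t(e^{i\xi u})(x)$, whose solution shows that the law of $u$ under $\mu_{t,x}$ is Gaussian with mean $P_tu(x)$ and variance $\tau_t^2$.

\medskip
{\bf Part 2}: \emph{The heat flow of $u$.}
Take $h$ with bounded support and integrate \eqref{stein} against $\mm$. By symmetry of the kernel,
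\[
\int h\,(u-P_{2t}u)\dm=\tau_t^2\int\la\nabla u,\nabla h\ra\dm .
\]
Fubini's theorem applies because $\int|h|P_{2t}|u|\dm<\infty$. Thus the Lipschitz function $L=(P_{2t}u-u)/\tau_t^2$ does not depend on $t\in(0,T]$. For $2t\le T$, the hypothesis and \eqref{tau} give
\[
|\nabla u+\tau_t^2\nabla L|^2=(1-K\tau_t^2)^2\qquad\text{a.e.}
\]
Comparing coefficients in $\tau_t^2$, we find $\la\nabla u,\nabla L\ra=-K$ and $|\nabla L|^2=K^2$. Hence $\nabla(L+Ku)=0$, and $L=a-Ku$ for a constant $a$. Therefore $P_{2t}u=e^{-2Kt}u+a\tau_t^2$, and the semigroup law gives the first assertion.

\medskip
{\bf Part 3}: \emph{Pythagoras' formula.}
For $\rho\in\R$ and $t\in(0,T]$ put
\[
\mu_{t,x}^\rho:=\exp\Big(\frac{\rho(u-P_tu(x))-\rho^2/2}{\tau_t^2}\Big)\mu_{t,x}.
\]
By Part 1 this is a probability measure. Under it $u$ has mean $P_tu(x)+\rho$, and $H(\mu_{t,x}^\rho|\mu_{t,x})=\rho^2/(2\tau_t^2)$. By Part 2, $P_tu(z)-P_tu(y)=e^{-Kt}(u(z)-u(y))$. Hence, for all $y,z$,
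\begin{equation}\label{KL}
2\sigma_t^2H\big(\mu_{t,z}\,\big|\,\mu_{t,y}^{e^{-Kt}\rho}\big)=2\sigma_t^2H(\mu_{t,z}|\mu_{t,y})-2\rho\big(u(z)-u(y)\big)+\rho^2 .
\end{equation}

Call $(y,y')$ a \emph{$\rho$-pair} if $u(y')-u(y)=\rho$ and $\d(y,y')=|\rho|$. For such a pair, take $z=y'$ in \eqref{KL}. By (F4) the right side is at most $0$, so
\[
\mu_{t,y'}=\mu_{t,y}^{e^{-Kt}\rho}.
\]
Next, Proposition \ref{prop:BL}(1) and (F4) give, for any two points,
\[
e^{2Kt}W_2^2(\mu_{t,z},\mu_{t,y})\le2\sigma_t^2H(\mu_{t,z}|\mu_{t,y})\le\d^2(z,y).
\]
So the middle term tends to $\d^2(z,y)$ as $t\to0$. Letting $t\to0$ in \eqref{KL}, we obtain
\[
\d^2(z,y')=\d^2(z,y)-2\rho\big(u(z)-u(y)\big)+\rho^2\qquad\text{for all }z\in X .
\]
Applying this twice, we get for every $\rho$-pair $(y,y')$ and every $\rho'$-pair $(z,z')$
\begin{equation}\label{pyth}
\d^2(y',z')=\d^2(y,z)+2(\rho-\rho')\big(u(y)-u(z)\big)+(\rho-\rho')^2 .
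\end{equation}

\medskip
{\bf Part 4}: \emph{Translations.}
Let $\pi$ be a $W_2$-optimal coupling of $\mu_{t,x}$ and $\mu_{t,x}^\rho$. Proposition \ref{prop:BL}(1) gives $\int\d^2(y,y')\,\d\pi\le\rho^2$, while $\int(u(y')-u(y))\,\d\pi=\rho$. Since $u$ is 1-Lipschitz, the Cauchy-Schwarz inequality is an equality here, and $\pi$ is concentrated on $\rho$-pairs. So the first entries of $\rho$-pairs are dense in $X$.

By \eqref{pyth} with $\rho'=\rho$, the $\rho$-pairs form the graph of a distance-preserving map $F_\rho$. This graph is closed and $X$ is complete, so $F_\rho$ is defined on all of $X$. The same coupling shows that
\begin{equation}\label{push}
(F_\rho)_\sharp\mu_{t,x}=\mu_{t,x}^\rho\qquad\text{for all }x\in X.
\end{equation}
Formula \eqref{pyth} also gives $F_\rho\circ F_{\rho'}=F_{\rho+\rho'}$. Let $Y=\{u=0\}$, with the restricted distance. Then $(r,y)\mapsto F_r(y)$ maps $\R\times Y$ onto $X$, and it is an isometry by \eqref{pyth}.

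\medskip
{\bf Part 5}: \emph{The measure.}
Integrate \eqref{push} against $\mm(\d x)$ and use the symmetry of the kernel. The density of $(F_\rho)_\sharp\mm$ with respect to $\mm$ at $y$ is then
\[
\int\exp\Big(\frac{\rho(u(y)-P_tu(x))-\rho^2/2}{\tau_t^2}\Big)\,\mu_{t,y}(\d x).
\]
By Parts 1 and 2, $P_tu$ is Gaussian under $\mu_{t,y}$, with mean $P_{2t}u(y)$ and variance $e^{-2Kt}\tau_t^2$. So the integral equals $\exp(-\rho L(y)-K\rho^2/2)$, that is,
\begin{equation}\label{jac}
(F_\rho)_\sharp\mm=e^{\rho(Ku-a)-K\rho^2/2}\,\mm .
\end{equation}
Hence $e^{Ku^2/2-au}\mm$ is invariant under all $F_\rho$. It is finite on bounded sets, so it equals $\d r\otimes\mm_Y$ for a measure $\mm_Y$ on $Y$. This measure has full support and is finite on bounded sets.

\medskip
{\bf Part 6}: \emph{$Y$ is $\rcd$.}
This step is standard; compare \cite{Gsplit,GKKO}. Let $\omega$ be the normalized restriction to $[0,1]$ of the measure of $\R_{K,a}$. Let $\nu_0,\nu_1\in\mathcal P_2(Y)$ have finite entropy. Take a geodesic from $\omega\otimes\nu_0$ to $\omega\otimes\nu_1$ along which the entropy is $K$-convex. Its length is $W_2(\nu_0,\nu_1)$, so its $Y$-marginal is a geodesic and its $\R$-marginal is constantly $\omega$. The entropy on a product is at least the sum of the entropies of the marginals, with equality for product measures. So the $Y$-marginal satisfies the $K$-convexity inequality.

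Finally, let $\psi$ be a compactly supported Lipschitz function on $\R$ with $\psi=1$ on $[0,1]$, and let $g\in L^2(\mm_Y)$. Restrict an optimal Lipschitz approximating sequence for $\psi(r)g(y)$ to almost every slice $\{r\}\times Y$. Conversely, multiply an optimal sequence for $g$ by $\psi$. This shows that $g$ has finite energy if and only if $\psi g$ does, and that $|\nabla(\psi g)|(r,y)=|\nabla g|(y)$ a.e.\ on $(0,1)\times Y$. Hence the energy of $Y$ is quadratic.
\end{proof}

\section{Rigidity of the 1-Bakry-\'Emery inequality}\label{sec:rigid}

\subsection{Equality and level sets}
Call a Borel set $E$ \emph{non-trivial} if $E$ and $X\setminus E$ have positive measure. For such a set define
\[
h_s^E:=P_s\chi_E,\qquad w_s^E:=\Phi^{-1}(h_s^E),\qquad u_s^E:=\sigma_sw_s^E .
\]
We drop the superscript when $E$ is fixed. By Proposition \ref{prop:BL}(2), $u_s$ is 1-Lipschitz. By the chain rule,
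\begin{equation}\label{chain}
\sigma_s\nabla h_s=I(h_s)\nabla u_s .
\end{equation}

\begin{lemma}\label{lem:evol}
For every non-trivial $E$ and all $0<s<s'$, we have on $X$
\[
P_{s'-s}w_s=w_{s'}+\int_s^{s'}P_{s'-r}\big(w_r|\nabla w_r|^2\big)\,\d r .
\]
\end{lemma}

\begin{proof}
We have $(\Phi^{-1})''=\Phi^{-1}/I^2$. So Lemma \ref{lem:duhamel} gives the identity for $w_r^\epsilon=\Phi^{-1}(\epsilon+(1-2\epsilon)h_r)$. Fix $x$. For $r\in[s,s']$ we have $|\nabla w_r^\epsilon|\le1/\sigma_s$ and $|w_r^\epsilon|\le|w_r|\le|w_r(x)|+\d(x,\cdot)/\sigma_s$. By (F2), both $w_r(x)$ and the first moment of $\mu_{s'-r,x}$ are continuous in $r$, hence bounded. Let $\epsilon\to0$ and use dominated convergence.
\end{proof}

\begin{proposition}\label{prop:level}
Let $f$ be non-constant and $t$-admissible, and assume (1) of Theorem \ref{thm:main}. Then, for every $s\in(0,t)$,
\begin{equation}\label{prop}
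|\nabla f_s|=e^{-Ks}P_s|\nabla f|>0\qquad\text{a.e.}
\end{equation}
Put $b_s=\nabla f_s/|\nabla f_s|$. For every $\ell$ such that $E=\{f>\ell\}$ is non-trivial, and all $0<s<s'<t$,
\[
\nabla u_s^E=b_s\quad\text{a.e.},\qquad u_{s'}^E=e^{K(s'-s)}P_{s'-s}u_s^E .
\]
\end{proposition}

\begin{proof}
{\bf Step 1}: At the point $x$ of equality, Lemma \ref{lem:basic}(4) gives
\[
e^{-Kt}P_t|\nabla f|(x)=\lip f_t(x)\le e^{-K(t-s)}P_{t-s}|\nabla f_s|(x).
\]
So the non-negative function $e^{-Ks}P_s|\nabla f|-|\nabla f_s|$ has zero integral against $\mu_{t-s,x}$. By Lemma \ref{lem:basic}(1) it vanishes a.e. Since $f$ is non-constant, $P_s|\nabla f|>0$ everywhere. This proves \eqref{prop}.

\medskip
{\bf Step 2}: For $\epsilon>0$ let
\begin{equation}\label{slab}
g=g^{\ell,\epsilon}:=\min\{1,(f-\ell)_+/\epsilon\}.
\end{equation}
Both $g$ and $f-\epsilon g$ are admissible, and $|\nabla f|=\epsilon|\nabla g|+|\nabla(f-\epsilon g)|$ by the chain rule. Hence
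\[
|\nabla f_s|\le\epsilon|\nabla g_s|+|\nabla(f_s-\epsilon g_s)|\le e^{-Ks}P_s|\nabla f|=|\nabla f_s| .
\]
Both inequalities are equalities, so $\nabla g_s=e^{-Ks}(P_s|\nabla g|)\,b_s$ a.e. Parts (2) and (3) of Proposition \ref{prop:BL} now give
\[
I(g_s)-P_sI(g)\le\sigma_s|\nabla g_s|\le I(g_s).
\]
As $\epsilon\to0$, we have $g\to\chi_E$ and $I(g)\to0$, pointwise and boundedly. By Lemma \ref{lem:basic}(3) we obtain $\sigma_s\nabla h_s=I(h_s)b_s$. By \eqref{chain}, this is $\nabla u_s=b_s$.

\medskip
{\bf Step 3}: Fix $s'<t$ and $y\in X$, and put $M(s)=P_{s'-s}w_s(y)$. By Step 2, $|\nabla w_r|^2=\sigma_r^{-2}$ a.e.\ for every $r<t$. So Lemma \ref{lem:evol} reads $M'=-M/\sigma_s^2$. By \eqref{tau}, $\tau_sM(s)$ is constant. This says $e^{-Ks}P_{s'-s}u_s(y)=e^{-Ks'}u_{s'}(y)$.
\end{proof}

\subsection{Proof of the rigidity}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Longrightarrow$ (3): Choose one non-trivial level set $E_0$ of $f$, and put $u=u_{t/2}^{E_0}$. By Proposition \ref{prop:level}, $u$ satisfies the hypothesis of Proposition \ref{prop:split} with $T=t/4$. So $X\cong\R_{K,a}\times Y$, with first coordinate $u$.

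For each $s\in(0,t)$, Proposition \ref{prop:split} applies in the same way to $u_s^{E_0}$. Its first assertion shows that $u_{s'}^{E_0}-u_s^{E_0}$ is constant for $s<s'<t$. Hence $b_s=\nabla u$ for all $s\in(0,t)$.

Now let $E=\{f>\ell\}$ be any non-trivial level set. Then $u_s^E-u$ has zero gradient, so it is constant, and $P_s\chi_E$ is a non-decreasing function of $u$. As $s\to0$, $P_s\chi_E\to\chi_E$ in $L^2$ on bounded sets. Therefore $E=\{u>c_\ell\}$ up to a null set, for some $c_\ell\in\R$. For trivial level sets the same holds with $c_\ell=\pm\infty$. So $f=\theta(u)$ a.e., where $\theta(r)=\sup\{\ell\in\mathbb Q:r>c_\ell\}$.

(3) $\Longrightarrow$ (2): By (F6), $\theta\in W^{1,2}_\loc(\R)$, $|\nabla f|=\theta'(r)$ and $P_sf(r,y)=P_s\theta(r)$. The generator of $\R_{K,a}$ is $\partial_r^2+(a-Kr)\partial_r$, so
\[
P_s\theta(r)=\int\theta\big(e^{-Ks}r+a\tau_{s/2}^2+\tau_s\xi\big)\,\gamma(\d\xi).
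\]
Hence $(P_s\theta)'=e^{-Ks}P_s\theta'$. This function is non-negative, and continuous by Lemma \ref{lem:basic}(2).

(2) $\Longrightarrow$ (1) is trivial.
\end{proof}

\subsection{Equality in the Wasserstein contraction}\label{sec:W}
As in \cite{ZLi}, we show that a Kantorovich potential is extremal for the gradient estimate. The argument below needs neither geodesics nor local compactness.

\begin{proof}[Proof of Theorem \ref{thm:W}]
Put $D=e^{-Kt}\d(x,y)$. If $X$ splits with $x,y$ on one line and $u$ is the first coordinate, then $W_p\ge W_1\ge|P_tu(x)-P_tu(y)|=D$. So equality holds.

Conversely, assume $W_p(\mu_{t,x},\mu_{t,y})=D$, and let $\pi$ be a $W_{2p}$-optimal coupling. By \eqref{Wp},
\[
D\le\|\d\|_{L^p(\pi)}\le\|\d\|_{L^{2p}(\pi)}\le D.
\]
So $\d=D$ $\pi$-a.e., and $\pi$ is $W_p$-optimal. Kantorovich duality \cite[Theorem 5.10]{Vil} gives $\varphi,\psi$ with $\varphi(z)+\psi(w)\le\d^p(z,w)/p$ for all $z,w$, and with equality on a set $S$ of full $\pi$-measure. We may assume $\d=D$ on $S$.

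If $(z,w)\in S$, then for every $z'$
\[
\varphi(z')-\varphi(z)\le\frac{\d^p(z',w)-D^p}p\le\big(D+\d(z,z')\big)^{p-1}\d(z,z').
\]
The first projection of $S$ is dense and $X$ is a length space. Chaining through nearby points shows that $\varphi$ is $D^{p-1}$-Lipschitz on this projection. The same holds for $\psi$ on the second projection. Replace both functions by their continuous extensions from these sets. This preserves the inequality, and the equality on $S$.

For every $z\in X$, \eqref{Wp} gives
\[
P_t\varphi(z)+P_t\psi(y)\le e^{-pKt}\d^p(z,y)/p,
\]
with equality at $z=x$. Choose $z_n\to x$ with $z_n\ne x$ and $\d(x,y)-\d(z_n,y)=(1-o(1))\d(x,z_n)$. For the 1-Lipschitz function $u=-\varphi/D^{p-1}$ we get
\[
P_tu(z_n)-P_tu(x)\ge(1-o(1))e^{-Kt}\d(x,z_n).
\]
Hence $e^{-Kt}\le\lip P_tu(x)\le e^{-Kt}P_t|\nabla u|(x)\le e^{-Kt}$. So $|\nabla u|=1$ a.e., and \eqref{prop} gives $|\nabla P_su|=e^{-Ks}$ a.e.\ for $s<t$. By Proposition \ref{prop:split}, $X$ splits with first coordinate $u$.

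For $(z,w)\in S$ we have $\varphi(F_{-D}w)+\psi(w)\le D^p/p=\varphi(z)+\psi(w)$, that is, $u(w)-u(z)\ge D$. Integrating against $\pi$ gives $u(y)-u(x)\ge\d(x,y)$. So $x$ and $y$ lie on one line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:doubling}]
If equality is attained, then \eqref{jac} holds and
\[
\mm(B_3(x))\ge\mm\big(B_1(F_{-2}x)\big)=\int_{B_1(x)}e^{2(Ku-a)-2K}\dm .
\]
So $\mm(B_3(x))/\mm(B_1(x))\to\infty$ as $Ku(x)\to+\infty$.
\end{proof}

\section{Stability of some functional inequalities}\label{sec:quant}
In this section $K=1$ and $\mm(X)=1$, so that $\tau_s^2=1-e^{-2s}=\sigma_s^2/(1+\sigma_s^2)$. We use the standard facts that $\mm$ satisfies the Poincar\'e inequality with constant $1$, and (F5) with $c=1$. They are the limit $t\to\infty$ of Proposition \ref{prop:BL}(1).

Let $f\in\V$ take values in $[0,1]$, and put $E_\ell=\{f>\ell\}$. Apply Proposition \ref{prop:BL}(3) to the functions \eqref{slab}, and integrate in $x$ and $\ell$. Since $\int_0^1|\nabla g^{\ell,\epsilon}|\,\d\ell\le|\nabla f|$, the limit $\epsilon\to0$ gives
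\begin{equation}\label{coarea}
\int_0^1\!\!\int I(P_s\chi_{E_\ell})\dm\,\d\ell\le\tau_s\int|\nabla f|\dm .
\end{equation}
Letting $s\to\infty$, we also get
\begin{equation}\label{coarea2}
\int_0^1I(\mm(E_\ell))\,\d\ell\le\int|\nabla f|\dm .
\end{equation}

\subsection{Almost affine functions}
For a non-trivial set $E$, put $z_s=u_s-\int u_s\dm$ and $q_s=1-|\nabla u_s|^2\in[0,1]$.

\begin{lemma}\label{lem:G}
If $I(\mm(E))\ge\kappa>0$, then $|\int u_s\dm|\le C_\kappa(1+\sigma_s)$. Moreover, $z_s\in{\rm D}(\Delta)$ for a.e.\ $s$, and for $0<s_0<s_1$,
\[
\int_{s_0}^{s_1}\G(z_s)\,\d s\le\int q_{s_1}\dm+\int_{s_0}^{s_1}\!\!\int\Big(\frac{u_s^2}{\sigma_s^4}+\frac{2|u_sz_s|}{\sigma_s^2}\Big)q_s\dm\,\d s .
\]
\end{lemma}

\begin{proof}
We have $\int\Phi(u_s/\sigma_s)\dm=\mm(E)$ and $\int z_s^2\dm\le1$. Chebyshev's inequality gives the first claim.

By Lemma \ref{lem:evol}, $w$ is a mild solution in $L^2(\mm)$ of $\partial_sw=\Delta w-w|\nabla w|^2$. On $[s_0,s_1]$ the source is bounded in $L^2$, and $w_{s_0}\in\V$. By maximal regularity \cite[Lemma 3.3, Theorem 3.6]{Br}, $w$ is a strong solution and $s\mapsto\E(w_s)$ is absolutely continuous, with derivative $-2\int\Delta w_s\,\partial_sw_s\dm$. Since $\sigma_s'/\sigma_s=1+\sigma_s^{-2}$, we obtain
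\[
\partial_su_s=\Delta u_s+u_s+\frac{u_sq_s}{\sigma_s^2},\qquad
\frac{\d}{\d s}\int q_s\dm=2\G(z_s)+\frac2{\sigma_s^2}\int u_sq_s\Delta u_s\dm .
\]
Write $\Delta u_s=R_s-z_s$, and recall that $\int R_s^2\dm\le\G(z_s)$. Using $2|u_sq_sR_s|/\sigma_s^2\le R_s^2+u_s^2q_s/\sigma_s^4$, we get
\[
\frac{\d}{\d s}\int q_s\dm\ge\G(z_s)-\int\Big(\frac{u_s^2}{\sigma_s^4}+\frac{2|u_sz_s|}{\sigma_s^2}\Big)q_s\dm .
\]
Integrate over $[s_0,s_1]$ and use $q_{s_0}\ge0$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $z\in{\rm D}(\Delta)$ be 1-Lipschitz with mean zero, and assume $\G(z)+1-\E(z)\le\beta\le\frac12$. Let $s>0$, $u=e^sP_sz$ and $U=\int_0^\infty P_rz\,\d r$. Then $u$ and $U$ are 1-Lipschitz, and
\[
\lambda_1\le1+2\beta,\quad\G(u)\le\beta,\quad1-\E(u)\le(1+2s)\beta,\quad\int\big(1-\la\nabla z,\nabla U\ra\big)\dm\le\beta .
\]
Moreover, $\int fu\dm=e^s\int\la\nabla f_s,\nabla U\ra\dm$ for every $f\in L^2$.
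\end{lemma}

\begin{proof}
The Lipschitz bounds hold because $P_rz$ is $e^{-r}$-Lipschitz. The last identity holds because $-\Delta U=z$.

Let $\omega$ be the spectral measure of $z$ for $-\Delta$. It is carried by $[\lambda_1,\infty)\subset[1,\infty)$, and
\[
\E(z)=\int\lambda\,\d\omega\ge\tfrac12,\qquad\G(z)=\int\lambda(\lambda-1)\,\d\omega\ge(\lambda_1-1)\E(z).
\]
The spectral measure of $u$ is $e^{-2s(\lambda-1)}\omega$. So $\G(u)\le\G(z)$ and $\E(u)\ge\E(z)-2s\G(z)$. Finally, $\int\la\nabla z,\nabla U\ra\dm=\int\d\omega\ge\E(z)-\G(z)$.
\end{proof}

The next lemma plays the role of the barycenter estimates used in Gauss space \cite{El,BBJ}.

\begin{lemma}\label{lem:rearr}
Let $u$ be 1-Lipschitz with mean zero, and let $f:X\to[0,1]$ be Borel. There is a non-decreasing $\theta:\R\to[0,1]$ such that
\[
\|f-\theta(u)\|_{L^1}^2\le4\Big(\int_0^1I\big(\mm(f>\ell)\big)\,\d\ell-\int fu\dm\Big).
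\]
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $u$. Applying \eqref{coarea2} to $\min\{1,(u-c)_+/(c'-c)\}$ gives $\int_c^{c'}I(F(r))\,\d r\le F(c')-F(c)$. So the non-decreasing function $\Phi^{-1}\circ F$ has derivative at least $1$ a.e.\ on $\{0<F<1\}$. Hence the law of $u$ is the image of $\gamma$ under a non-decreasing 1-Lipschitz map $T$. If $k:X\to[0,1]$ has mean $v$, and $c=\Phi^{-1}(1-v)$, then
\begin{equation}\label{bary}
\int ku\dm\le\int_c^\infty T\,\d\gamma\le\int_c^\infty r\,\gamma(\d r)=I(v).
\end{equation}
The second inequality holds because $r-T(r)$ is non-decreasing with mean zero.

Fix $\ell$, and put $E=\{f>\ell\}$ and $v=\mm(E)$. Let $\theta_\ell$ equal $0$ below the $(1-v)$-quantile of $u$ and $1$ above it. Choose its value at the quantile so that $k=\theta_\ell(u)$ has mean $v$. Then $\int_Eu\dm\le\int ku\dm$.

Put $2j=\|\chi_E-k\|_{L^1}$. The functions $k\wedge\chi_E$ and $k\vee\chi_E$ have means $v-j$ and $v+j$. By \eqref{bary} and $I''\le-2$,
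\[
2\int_Eu\dm\le\int(k\wedge\chi_E+k\vee\chi_E)\,u\dm\le I(v-j)+I(v+j)\le2I(v)-2j^2 .
\]
So $\|\chi_E-\theta_\ell(u)\|_{L^1}^2\le4(I(v)-\int_Eu\dm)$. Put $\theta=\int_0^1\theta_\ell\,\d\ell$, integrate in $\ell$, and use the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Stability of the 1-Bakry-\'Emery inequality}\label{sec:stab}
\begin{proof}[Proof of the estimates in Theorem \ref{thm:stab}]
Constants depend only on $t,\eta,\alpha$. We take $\delta_0\le\min\{1,\eta/2\}$, and fix $s_0\in(0,t)$ with $\tau_{s_0}^2>\alpha$.

\medskip
{\bf Step 1}: \emph{Choice of a level set.}
Let $b_s=\nabla f_s/|\nabla f_s|$, with $b_s=0$ where $\nabla f_s=0$. Put
\[
\varepsilon(\ell,s):=\int I(h_s^{E_\ell})\big(1-\la b_s,\nabla u_s^{E_\ell}\ra\big)\dm\ge0,
\]
and $\varepsilon(\ell,s)=0$ if $E_\ell$ is trivial. The map $P_s:L^2\to\V$ is bounded, so $\nabla f_s=\int_0^1\nabla P_s\chi_{E_\ell}\,\d\ell$. Also, $e^s\int|\nabla f_s|\dm$ is non-increasing by \eqref{BE}. Hence \eqref{chain} and \eqref{coarea} give, for $s\le t$,
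\[
\int_0^1\varepsilon(\ell,s)\,\d\ell\le\tau_s\Big(\int|\nabla f|\dm-e^s\int|\nabla f_s|\dm\Big)\le\delta .
\]
By concavity of $I$ and \eqref{chain},
\[
\int_0^1I(\mm(E_\ell))\,\d\ell\ge\sigma_t\int|\nabla f_t|\dm\ge\tau_t\eta/2=:2\kappa .
\]
Since $I\le1$, the levels with $I(\mm(E_\ell))\ge\kappa$ have measure at least $\kappa$. Among them we choose $\ell$ with
\[
\varepsilon(\ell,t)+\int_{s_0}^t\varepsilon(\ell,s)\,\d s\le C\delta .
\]
From now on $E=E_\ell$.

\medskip
{\bf Step 2}: \emph{Removing the weight.}
Let $s\in[s_0,t]$ and $\xi_s=1-\la b_s,\nabla u_s\ra\in[0,2]$. Since $I(h_s)=\phi(u_s/\sigma_s)$, H\"older's inequality gives
\[
\int(1+u_s^2)\xi_s\dm\le\varepsilon(\ell,s)^\alpha\Big(2\int(1+u_s^2)^{\frac1{1-\alpha}}\phi(u_s/\sigma_s)^{-\frac\alpha{1-\alpha}}\dm\Big)^{1-\alpha}.
\]
The condition $\alpha<\tau_{s_0}^2$ means $\alpha/((1-\alpha)\sigma_{s_0}^2)<1$. The mean of $u_s$ is bounded by Lemma \ref{lem:G}, and $\mm(|z_s|>r)\le2e^{-r^2/2}$. So the last integral is at most $C$.

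Note that $q_s\le2(1-|\nabla u_s|)\le2\xi_s$. Lemma \ref{lem:G} and Jensen's inequality in $s$ now give
\[
\int_{s_0}^t\Big(\G(z_s)+2\int\xi_s\dm\Big)\,\d s\le C\delta^\alpha .
\]
So there is $s\in(s_0,t)$ with $\G(z_s)+2\int\xi_s\dm\le\beta:=C\delta^\alpha$. Decrease $\delta_0$ so that $\beta\le\frac12$, and apply Lemma \ref{lem:spec} to $z=z_s$ with this $s$. This gives $u$ and $U$, and the stated bounds on $\lambda_1$, $\G(u)$ and $1-\E(u)$.

\medskip
{\bf Step 3}: \emph{Comparison of $f$ and $u$.}
For vectors of length at most one, we have $2(1-\la v_1,v_3\ra)=|v_1-v_3|^2+(1-|v_1|^2)+(1-|v_3|^2)$. Therefore
\[
1-\la v_1,v_3\ra\le2(1-\la v_1,v_2\ra)+2(1-\la v_2,v_3\ra).
\]
Applied to $b_s,\nabla z_s,\nabla U$, this gives $\int(1-\la b_s,\nabla U\ra)\dm\le3\beta$. By Proposition \ref{prop:BL}(2), $e^s|\nabla f_s|\le1/\tau_s$. Hence
\[
\int fu\dm=e^s\int|\nabla f_s|\la b_s,\nabla U\ra\dm\ge\int|\nabla f|\dm-\delta-3\beta/\tau_s .
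\]
Lemma \ref{lem:rearr} and \eqref{coarea2} give $\|f-\theta(u)\|_{L^1}^2\le C\delta^\alpha$.
\end{proof}

\subsection{Stability of the Gaussian isoperimetric inequality}\label{sec:iso}
\begin{proof}[Proof of the estimates in Theorem \ref{thm:iso}]
Constants depend only on $v$, and $\delta$ is small. Put
\[
A(s)=\int I(h_s)\dm,\qquad\varepsilon(s)=\int I(h_s)q_s\dm .
\]
Integrating Proposition \ref{prop:BL}(3) along a sequence that realizes $\Per(E)$ gives $A(s)\le\tau_s\Per(E)$. Next, apply Lemma \ref{lem:duhamel} to $\epsilon+(1-2\epsilon)h_s$ with $\theta=I$, integrate, and let $\epsilon\to0$. The integrands are bounded by Proposition \ref{prop:BL}(2), and we obtain $A'=(A-\varepsilon)/\sigma_s^2$. By \eqref{tau},
\[
(A/\tau_s)'=-\varepsilon(s)/(\sigma_s^2\tau_s).
\]
Since $A(s)/\tau_s\to I(v)$ as $s\to\infty$, it follows that
\begin{equation}\label{mono}
A(s)\ge\tau_sI(v),\qquad\int_0^\infty\varepsilon(s)\sigma_s^{-2}\,\d s\le\delta .
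\end{equation}

Let $\Lambda=\ln(1/\delta)$, and define $s_0$ by $\sigma_{s_0}^2=8\Lambda$. For $s\in[s_0,s_0+2]$ we have $8\Lambda\le\sigma_s^2\le C\Lambda$, and $|u_s|\le C\sigma_s+|z_s|$ by Lemma \ref{lem:G}. So $I(h_s)\ge1/C$ on $\{|z_s|\le\sigma_s\}$. On the complement, Gaussian concentration bounds the integral of $1+z_s^2$ by $Ce^{-\sigma_s^2/8}\le C\delta$. Therefore
\[
\int\Big(1+\frac{u_s^2}{\sigma_s^4}+\frac{2|u_sz_s|}{\sigma_s^2}\Big)q_s\dm\le C\big(\varepsilon(s)+\delta\big).
\]
By \eqref{mono}, $\int_{s_0}^{s_0+2}\varepsilon(s)\,\d s\le C\delta\Lambda$. Choose $s_1\in[s_0+1,s_0+2]$ with $\varepsilon(s_1)\le C\delta\Lambda$. Lemma \ref{lem:G} then provides $s\in(s_0,s_1)$ with
\[
\G(z_s)+\int q_s\dm\le\beta:=C\delta\Lambda .
\]

For small $\delta$ we have $(1+2s)\beta\le\frac12$. Lemma \ref{lem:spec} gives $u$ and $U$, and the bounds on $\lambda_1$, $\G(u)$ and $\E(u)$. By \eqref{chain} and \eqref{mono}, it also gives
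\[
\int_Eu\dm=\frac1{\tau_s}\int I(h_s)\la\nabla z_s,\nabla U\ra\dm\ge\frac{A(s)-\beta}{\tau_s}\ge I(v)-C\beta .
\]
By Lemma \ref{lem:rearr},
\[
\int_0^1\mm\big(E\,\triangle\,\{\theta(u)>\ell\}\big)\,\d\ell=\|\chi_E-\theta(u)\|_{L^1}\le C\sqrt\beta .
\]
So some set $\{u>c\}$ or $\{u\ge c\}$ is within $C\sqrt\beta$ of $E$. In the second case, decrease $c$ slightly.
\end{proof}

\subsection{One-dimensional cases}
It remains to prove the optimality statements. For large $R$, let $X_R=(-\infty,R]$, with the measure $\mm=\gamma/\Phi(R)$. This is an ${\rm RCD}(1,\infty)$ probability space.

\begin{proposition}\label{prop:example}
\begin{enumerate}
\item There is $c>0$ such that $\lambda_1(X_R)-1\ge cRe^{-R^2/2}$.
\item For each $t>0$ there are $\eta>0$ and a Lipschitz $f:\R\to[0,1]$ such that, on $X_R$, we have $\int|\nabla f|\dm\ge\eta$ and the deficit $\delta$ of Theorem \ref{thm:stab} satisfies $\delta^{1-e^{-2t}}\le e^{-(R+1)^2/2}$.
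\item For each $v\in(0,1)$, the left half-line $E\subset X_R$ of measure $v$ satisfies $\Per(E)\le I(v)+C_vR^{-1}e^{-R^2/2}$.
\end{enumerate}
\end{proposition}

Letting $R\to\infty$, (1) and (2) show that Theorem \ref{thm:stab} fails at $\alpha=1-e^{-2t}$. Likewise, (1) and (3) show that the rate $\delta\ln(1/\delta)$ for $\lambda_1$ in Theorem \ref{thm:iso} is optimal.

\begin{proof}
(1) Let $h\in{\rm D}(\Delta)$ and $g=h'$. The Neumann condition gives $g(R)=0$, and integration by parts gives $\G(h)=\int(g')^2\dm$. For $r\in[0,1]$,
\[
g(r)^2\le\int_0^R\frac{\d y}{\phi(y)}\int_0^R(g')^2\,\d\gamma\le CR^{-1}e^{R^2/2}\,\G(h).
\]
Also $\Var_\mm(g)\le\G(h)$, by the Poincar\'e inequality. Together these give $\E(h)=\int g^2\dm\le CR^{-1}e^{R^2/2}\G(h)$. The spectral theorem yields (1).

(2) Write the Ornstein-Uhlenbeck process started at $r$ as $e^{-s}r+Z_s$, where $Z$ is a centered Gaussian process with $\Var Z_s=\tau_s^2$. Let $M$ be the mean of $\sup_{s\le t}Z_s$, and put $r_0=e^t(M+1)$. Let $f$ increase from $0$ to $1$, with $f'=\chi_{[-r_0-1,-r_0]}$, and let $\eta=\gamma([-r_0-1,-r_0])$.

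The function $e^s(P_sf)'$ solves the Ornstein-Uhlenbeck heat equation with Dirichlet condition at $R$ and initial datum $f'$. By symmetry of the killed semigroup,
\[
\delta=\int f'(r)\,\mathbb P\Big(\sup_{s\le t}(e^{-s}r+Z_s)\ge R\Big)\,\mm(\d r)\le\mathbb P\Big(\sup_{s\le t}Z_s\ge M+R+1\Big).
\]
Borell's inequality for suprema of Gaussian processes \cite{Led} bounds the right side by $e^{-(R+1)^2/(2\tau_t^2)}$.

(3) We have $\Per(E)=I(v\Phi(R))/\Phi(R)=I(v)+O(1-\Phi(R))$, and $1-\Phi(R)\le\phi(R)/R$.
\end{proof}

\end{document}
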